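\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}

\begin{document}

\title[Hankel operators and BMO induced by a radial weight]
{Hankel operators and BMO induced by an arbitrary radial weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Berezin transform, Bergman projection, Bloch space, commutator,
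Hankel operator, mean oscillation, radial weight, reproducing kernel thesis}
\subjclass[2020]{Primary 47B35, 30H20, 30H35}

\begin{abstract}
By a theorem of B\'ekoll\'e, Berger, Coburn and Zhu, the commutator of the Bergman
projection with a function $f$ is bounded on $L^2$ exactly when $f$ has bounded mean
oscillation in the Bergman metric. We prove this theorem, and its counterpart for
compactness, for every radial weight $\om$ on the unit disc, the oscillation being
measured by the Berezin transform. No doubling or smoothness is assumed.

The main step concerns a single Hankel operator with an arbitrary symbol. Its norm and
essential norm on $A^2_\om$ are determined, up to an absolute constant, by its action on
the normalized reproducing kernels. We also show that the Bergman projection is bounded on
the resulting space $\BMO_\om$, or from $\BMO_\om$ to the Bloch space, if and only if
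$\om$ is upper doubling.
\end{abstract}

\maketitle

\section{Introduction and main results}

A classical theorem states that the Hankel operators $H_f$ and $H_{\overline f}$ are both
bounded on the Bergman space if and only if $f$ has bounded mean oscillation in the Bergman
metric; see \cite{BBCZ} and, for the standard weights, \cite[Section~8.1]{Zhu}. The
analytic members of this BMO space form the Bloch space $\B$, and the Bergman projection
maps the space boundedly onto them. Pel\'aez and R\"atty\"a \cite{PR23} set out to
understand which spaces and which radial weights share this last property. They established
it for two-sided doubling weights, measuring the oscillation by weighted means over
hyperbolic discs. They also showed that these means may be undefined for an upper doubling
weight, because such a weight can vanish on arbitrarily large hyperbolic discs.

Our purpose is to identify the BMO space that belongs to an arbitrary radial weight, to
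prove the classical theorem for it, and to decide when the Bergman projection acts on it.
The statements require some notation.

A radial weight is a function $\om(z)=\om(|z|)\ge0$ on the unit disc $\D$ such that
$0<\widehat\om(r)=\int_r^1\om(s)\,ds<\infty$ for all $0\le r<1$. Let $dA$ be the normalized
area measure, $L^p_\om=L^p(\om\,dA)$, and let $A^p_\om$ consist of the analytic functions in
$L^p_\om$. The orthogonal projection of $L^2_\om$ onto $A^2_\om$ is denoted by $P_\om$. The
reproducing kernels of $A^2_\om$ and their normalizations are
$$
B_z(\z)=\sum_{n=0}^\infty\frac{(\overline z\z)^n}{m_n},\qquad
b_z=\frac{B_z}{\|B_z\|_{L^2_\om}},\qquad\text{where}\quad
m_t=\int_\D|\z|^{2t}\om(\z)\,dA(\z).
$$
Each $B_z$ is bounded on $\D$. For $f\in L^2_\om$, the big Hankel operator is
$$
H_f(g)=fg-P_\om(fg),\quad g\in H^\infty.
$$
We call it bounded if it extends to a bounded operator from $A^2_\om$ to $L^2_\om$, and then
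$\|H_f\|_e$ is its distance to the compact operators. The commutator of $f$ and $P_\om$ equals
$H_fP_\om-(H_{\overline f}P_\om)^*$, so it is bounded or compact on $L^2_\om$ precisely when
both $H_f$ and $H_{\overline f}$ are. The Berezin transform and the mean oscillation of $f$ are
$$
\widetilde f(z)=\int_\D f|b_z|^2\om\,dA,\qquad
\MO(f)(z)=\left(\int_\D|f-\widetilde f(z)|^2|b_z|^2\om\,dA\right)^{\frac12},\quad z\in\D.
$$
The space $\BMO_\om$ consists of those $f\in L^2_\om$ for which
$$
\|f\|_{\BMO_\om}=|\widetilde f(0)|+\sup_{z\in\D}\MO(f)(z)<\infty.
$$
This definition makes sense for every radial weight.

\begin{theorem}\label{th:main}
Let $\om$ be a radial weight and $f\in L^2_\om$. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $H_f$ and $H_{\overline f}$ are bounded;
\item[\rm(ii)] $f\in\BMO_\om$.
\end{itemize}
Moreover, there are an absolute constant $C$ and a constant $C(\om)$ such that
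$$
C^{-1}\left(\|H_f\|+\|H_{\overline f}\|\right)\le\sup_{z\in\D}\MO(f)(z)
\le C(\om)\left(\|H_f\|+\|H_{\overline f}\|\right)
$$
and, for $f\in\BMO_\om$,
$$
C^{-1}\left(\|H_f\|_e+\|H_{\overline f}\|_e\right)\le\limsup_{|z|\to1^-}\MO(f)(z)
\le C\left(\|H_f\|_e+\|H_{\overline f}\|_e\right).
$$
In particular, $H_f$ and $H_{\overline f}$ are both compact if and only if $\MO(f)(z)\to0$ as
$|z|\to1^-$.
\end{theorem}

The implication (ii)$\Rightarrow$(i) is a consequence of a stronger result on one operator.
It says that the reproducing kernel thesis holds for Hankel operators, uniformly over all
radial weights.

\begin{theorem}\label{th:kernel}
There is an absolute constant $C$ such that
$$
\sup_{z\in\D}\|H_f(b_z)\|_{L^2_\om}\le\|H_f\|\le C\sup_{z\in\D}\|H_f(b_z)\|_{L^2_\om}
$$
for every radial weight $\om$ and every $f\in L^2_\om$. If these quantities are finite, then also
$$
\limsup_{|z|\to1^-}\|H_f(b_z)\|_{L^2_\om}\le\|H_f\|_e
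\le C\limsup_{|z|\to1^-}\|H_f(b_z)\|_{L^2_\om}.
$$
\end{theorem}

To compare these theorems with earlier work, recall that $\om\in\DD$, or $\om$ is upper
doubling, if $\widehat\om(r)\le C\widehat\om(\frac{1+r}2)$ for all $0\le r<1$. If in addition
$\widehat\om(r)\ge C'\widehat\om(1-\frac{1-r}{K})$ for some $C',K>1$ and all $0\le r<1$, then
$\om\in\DDD$. In the unweighted case Luecking \cite{Lue} described the boundedness of a single
$H_f$ by the local distance from $f$ to analytic functions. Hankel operators with general
symbols have since been treated for exponential type weights that satisfy regularity
conditions \cite{LR,HP}, for regular weights \cite{HL}, and for weights in $\DDD$
\cite{PPR,DGHY}. For Fock spaces, see \cite{HV,LWZ}. The Hardy space analogue of
Theorem~\ref{th:kernel} is due to Bonsall \cite{Bon}.

To our knowledge, neither theorem was known without a doubling or smoothness hypothesis.
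A general radial weight may vanish on wide annuli, concentrate near a sparse sequence of
circles, or decay arbitrarily fast, and its kernels may have zeros. Further, Li and Wang
\cite{LW} proved that $P_\om$ is bounded on $L^p_\om$ for some $p\ne2$ only if $\om\in\DD$.
Outside this class, therefore, Theorem~\ref{th:main} is a commutator theorem for an operator
to which the Calder\'on--Zygmund theory does not apply.

The last result returns to the question of \cite{PR23}. For $\xi\in\T=\partial\D$ and
$\delta>0$, let $S(\xi,\delta)=\{\z\in\D:|\z-\xi|<\delta\}$, and put
$$
\|f\|_*^2=\sup_{S=S(\xi,\delta)}\;\inf_{c\in\C}\frac1{\om(S)}\int_S|f-c|^2\om\,dA,
\qquad\om(S)=\int_S\om\,dA.
$$

\begin{theorem}\label{th:projection}
Let $\om$ be a radial weight. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $P_\om:\BMO_\om\to\BMO_\om$ is bounded;
\item[\rm(ii)] $P_\om:\BMO_\om\to\B$ is bounded;
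\item[\rm(iii)] $\om\in\DD$.
\end{itemize}
In this case $\sup_{z\in\D}\MO(f)(z)$ is comparable to $\|f\|_*$, and $P_\om$ projects
$\BMO_\om$ onto its subspace of analytic functions. This subspace equals $P_\om(L^\infty)$,
and it equals $\B$ if and only if $\om\in\DDD$.
\end{theorem}

For $\om\in\DDD$, the space $\BMO_\om$ is the space $\BMO(\Delta)_{\om,2}$ of \cite{PR23},
as we check at the end of the paper. Thus Theorem~\ref{th:projection} extends the case $p=2$
of the main theorem of \cite{PR23} to the largest possible class of weights.

The proofs of Theorems~\ref{th:main} and~\ref{th:kernel} use no pointwise estimates for the
kernels. In Section~\ref{s:local} we cover $\D$ by annuli, placed at the quartiles of the
measures $r^{2n+1}\om(r)\,dr$, and show that the distance to $A^2_\om$ is controlled by the
distances to analytic functions on these annuli. This replaces the $\overline\partial$-argument
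of \cite{Lue}. The accompanying frequency blocks are similar in spirit to those of Lusky
\cite{Lus}. Modulo analytic functions on an annulus, multiplications by $\z$ and by $1/\z$ are
contractions after scaling. In Section~\ref{s:hankel} we combine this fact with the version of
Bonsall's theorem for contractions \cite{JP,Har} to prove Theorem~\ref{th:kernel}. The
remaining half of Theorem~\ref{th:main} is proved in Section~\ref{s:main}, where $B_z$ is
replaced by a better localized, non-analytic function with the same reproducing property.
Section~\ref{s:projection} deals with upper doubling weights by standard real-variable methods.

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. In
Sections~\ref{s:local}--\ref{s:main} the implied constants are absolute, while in
Section~\ref{s:projection} they may depend on $\om$. Norms and inner products of functions on
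$\D$ are those of $L^2_\om$ unless otherwise indicated, and $d\xi$ is the normalized length on
$\T$. We use freely that $m_t$ is decreasing and logarithmically convex, that
$m_{n+1}/m_n\to1$, and that the polynomials are dense in $A^2_\om$.

\section{Localization of the distance to analytic functions}\label{s:local}

For $n\in\Z$, let $d\lambda_n(r)=2r^{2n+1}\om(r)\,dr$ on $(0,1)$. For $n\ge0$, let
$\nu_n=\lambda_n/m_n$, which is a probability measure, and let $F_n(r)=\nu_n((0,r])$. The
functions $F_n$ are continuous, and for fixed $r<1$ the numbers $F_n(r)<1$ decrease to zero as
$n\to\infty$. Since $d\lambda_{n+1}/d\lambda_n=r^2$ is increasing, for $0<\alpha\le\beta<1$,
\begin{equation}\label{eq:monotone}
\frac{\lambda_n([\beta,1))}{\lambda_n([\alpha,1))}\ \text{ increases with }n\in\Z,\qquad
\frac{F_n(\alpha)}{F_n(\beta)}\ \text{ decreases with }n\ge0.
\end{equation}
Here monotonicity is meant in the wide sense, and $F_0(\beta)>0$ in the second statement.

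Put $N_0=0$, and let $N_{j+1}$ be the smallest integer $n>N_j$ such that
$$
\sup_{0<r<1}\left(F_{N_j}(r)-F_n(r)\right)>\frac18.
$$
The blocks $I_j=\{N_j,\dots,N_{j+1}-1\}$ partition the non-negative integers. Put $r_0=0$, and
let $r_j$ and $s_j$ be the smallest solutions of
$$
F_{N_j-1}(r_j)=\frac14\quad(j\ge1),\qquad F_{N_j}(s_j)=\frac34\quad(j\ge0).
$$
Both sequences are non-decreasing, lie in $[0,1)$ and tend to $1$. The first lemma collects the
properties of this construction. Throughout, $\theta=7/8$.

\begin{lemma}\label{le:blocks}
Let $\om$ be a radial weight.
\begin{itemize}
\item[\rm(i)] If $n\in I_i$, $n'\in I_j$ and $n\le n'$, then
$F_{n'}(r)(1-F_n(r))\le\theta^{j-i-1}$ for all $0<r<1$.
\item[\rm(ii)] We have $r_{i+1}<s_i$, and the intervals $O_i=[r_{i+1},s_i]$ satisfy
\begin{align*}
\lambda_n([r_j,1))&\lesssim\theta^{j-i}\lambda_n(O_i),
&&i<j,\quad-\infty<n<N_{i+1},\\
\lambda_n((0,s_j])&\lesssim\theta^{i-j}\lambda_n(O_i),&&j\le i,\quad n\ge N_i.
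\end{align*}
\item[\rm(iii)] If $n\in I_i$, then
\begin{align*}
m_{N_j}s_j^{2(n-N_j)}&\lesssim\theta^{i-j}m_n,&&j\le i,\\
m_{N_j-1}r_j^{2(n-N_j+1)}&\lesssim\theta^{j-i}m_n,&&j>i.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
(i). Write $F=F_{N_j}$ and $G=F_{N_{j+1}}$, and choose $r^*$ with $F(r^*)-G(r^*)>\frac18$. Then
$G(r^*)\le\theta F(r^*)$ and $1-F(r^*)\le\theta(1-G(r^*))$. By \eqref{eq:monotone}, the first
inequality persists for $r\le r^*$ and the second for $r\ge r^*$. Since $G\le F$, in both cases
$$
\frac{G(r)}{1-G(r)}\le\theta\frac{F(r)}{1-F(r)}.
$$
Iteration, together with the monotonicity of $F_n$ in $n$, gives
$F_{n'}/(1-F_{n'})\le\theta^{j-i-1}F_n/(1-F_n)$ for $n$ and $n'$ as in the statement. This
implies (i).

(ii). Put $n_1=N_i$ and $n_2=N_{i+1}-1$. The minimality of $N_{i+1}$ gives
$F_{n_1}\le F_{n_2}+\frac18$. Hence $F_{n_1}(r_{i+1})\le\frac38$ and $F_{n_2}(s_i)\ge\frac58$,
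and in particular $r_{i+1}<s_i$. Let $n\le n_2$ and $j>i$. Comparing $n$ with $n_2$ in
\eqref{eq:monotone}, we get
$$
\frac{\lambda_n([s_i,1))}{\lambda_n([r_{i+1},1))}\le\frac{3/8}{3/4}=\frac12,\qquad
\frac{\lambda_n([r_j,1))}{\lambda_n([r_{i+1},1))}\le\frac43\left(1-F_{n_2}(r_j)\right).
$$
The first inequality shows that $\lambda_n([r_{i+1},1))\le2\lambda_n(O_i)$. By (i), applied to
$n_2$ and $N_j-1$, we have $1-F_{n_2}(r_j)\le4\theta^{j-i-2}$, and the first estimate follows.
If $n\ge n_1$ and $j\le i$, then similarly
$$
\frac{F_n(r_{i+1})}{F_n(s_i)}\le\frac12,\qquad
\frac{F_n(s_j)}{F_n(s_i)}\le\frac43F_{n_1}(s_j)\le\frac{16}3\theta^{i-j-1},
$$
where (i) is applied to $N_j$ and $n_1$. This gives the second estimate.

(iii). Let $j\le i$, and choose $s>s_j$ with $F_{N_j}(s)=\frac78$. By (i),
$$
\frac18m_{N_j}s_j^{2(n-N_j)}\le\int_{s_j}^sr^{2(n-N_j)}\,d\lambda_{N_j}(r)
\le m_nF_n(s)\le8\theta^{i-j-1}m_n.
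$$
If $j>i$, choose $s<r_j$ with $F_{N_j-1}(s)=\frac18$. Since $n-N_j+1\le0$, we get in the same way
$$
\frac18m_{N_j-1}r_j^{2(n-N_j+1)}\le\lambda_n([s,r_j])\le m_n(1-F_n(s))\le8\theta^{j-i-2}m_n.
$$
\end{proof}

The sets $R_j=\{\z:r_j\le|\z|\le s_j\}$ cover $\D$. Let $\mathcal L_0$ be the closure of the
polynomials in $L^2(R_0,\om\,dA)$. For $j\ge1$, let $\mathcal L_j$ be the closure of the Laurent
polynomials in $L^2(R_j,\om\,dA)$. Denote the orthogonal complement of $\mathcal L_j$ by $\K_j$,
and let $Q_j\phi$ be the projection of $\phi|_{R_j}$ onto $\K_j$. As $Q_j$ annihilates $A^2_\om$,
\begin{equation}\label{eq:trivial}
\|Q_j\phi\|\le\|\phi-P_\om\phi\|,\quad\phi\in L^2_\om.
\end{equation}
The next result is a converse of this inequality.

\begin{proposition}\label{pr:local}
Let $\om$ be a radial weight. Then
$$
\|\phi-P_\om\phi\|^2\lesssim\sum_{j=0}^\infty\|Q_j\phi\|^2,\quad\phi\in L^2_\om.
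$$
\end{proposition}

\begin{proof}
Expand $\phi(r\xi)=\sum_{n\in\Z}u_n(r)r^n\xi^n$. By Parseval's formula,
$$
\|\phi-P_\om\phi\|^2=\sum_{n\in\Z}\min_c\int_0^1|u_n-c|^2\,d\lambda_n,\qquad
\|Q_j\phi\|^2=\sum_{n\in\Z}\min_c\int_{r_j}^{s_j}|u_n-c|^2\,d\lambda_n.
$$
The minima are taken over $c\in\C$, except that for $n<0$ only $c=0$ is allowed in the first
formula and in the case $j=0$ of the second. We may therefore fix $n$. Let $c_j$ be the
minimizing constant on $[r_j,s_j]$, and let $e_j^2$ be the minimum. Let $k$ be the index with
$n\in I_k$, and put $k=0$ if $n<0$. Then $c_k$ is admissible in the first formula.

Since $O_i$ lies in both $[r_i,s_i]$ and $[r_{i+1},s_{i+1}]$, we have
$$
\lambda_n(O_i)^{\frac12}|c_{i+1}-c_i|\le e_i+e_{i+1}.
$$
For $j\ne k$, write $c_j-c_k$ as a telescoping sum. Apply the first estimate of
Lemma~\ref{le:blocks}(ii) to the indices $k\le i<j$ if $j>k$, and the second to the indices
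$j\le i<k$ if $j<k$. This yields
$$
\left(\int_{r_j}^{s_j}|u_n-c_k|^2\,d\lambda_n\right)^{\frac12}
\le e_j+\lambda_n([r_j,s_j])^{\frac12}|c_j-c_k|
\lesssim\sum_{i=0}^\infty\theta^{\frac{|i-j|}2}e_i.
$$
For $j=k$ the left-hand side equals $e_k$. The intervals $[r_j,s_j]$ cover $(0,1)$, so Young's
convolution inequality gives $\int_0^1|u_n-c_k|^2\,d\lambda_n\lesssim\sum_je_j^2$. It remains to
sum over $n$.
\end{proof}

\section{Big Hankel operator}\label{s:hankel}

We start with a form of Bonsall's theorem for contractions. It is due in essence to Jacob and
Partington \cite{JP} and Harper \cite{Har}; see also \cite{Tre}. We include the argument to show
that the constant is absolute.

\begin{letterlemma}\label{le:bonsall}
Let $T$ be an operator on a Hilbert space $\K$ with $\|T\|<1$, and let $x\in\K$. Assume that
$\|T^MG(T)x\|\le\|G\|_{H^2}$ for each integer $M\ge0$ and each polynomial $G$ of degree at most
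$M$. Then $\|G(T)x\|\lesssim\|G\|_{H^2}$ for all polynomials $G$.
\end{letterlemma}

\begin{proof}
Split the series $\sum_kw^kT^kx$ into the blocks $2^i-1\le k\le2(2^i-1)$. The hypothesis gives
$$
\|(I-wT)^{-1}x\|\le\sum_{i=0}^\infty2^{\frac i2}|w|^{2^i-1}\lesssim(1-|w|)^{-\frac12},
\quad w\in\D.
$$
Put $D=(I-T^*T)^{1/2}$, so that $\|y\|^2=\sum_{l\ge0}\|DT^ly\|^2$ for $y\in\K$. The function
$\Phi(w)=\sum_{k\ge0}w^{k+1}DT^kx$ satisfies
$$
\frac{\Phi(\xi)-\Phi(w)}{\xi-w}=\sum_{l=0}^\infty\xi^lDT^l(I-wT)^{-1}x,
$$
and therefore
$$
\int_\T\|\Phi(\xi)-\Phi(w)\|^2\frac{1-|w|^2}{|\xi-w|^2}\,d\xi
=(1-|w|^2)\|(I-wT)^{-1}x\|^2\lesssim1.
$$
Let $d\tau=\log|w|^{-2}\,dA(w)$. For scalar $\Phi$, the integral on the left dominates
$\int_\D|\Phi'(\z)|^2\frac{1-|w|^2}{|1-\overline w\z|^2}\,d\tau(\z)$ up to an absolute constant
\cite[Section~VI.3]{Gar}. Summing over an orthonormal basis of $\K$, we see that
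$\|\Phi'\|^2d\tau$ is a Carleson measure with an absolute bound.

Let $U(w)=\sum_lw^lu_l$ be a $\K$-valued polynomial, and put
$p(w)=w\overline{G(\overline w)}$. By the Littlewood--Paley identity,
$$
\sum_l\langle DT^lG(T)x,u_l\rangle=\int_\T\langle\Phi,pU\rangle\,d\xi
=\int_\D\langle\Phi',p'U+pU'\rangle\,d\tau.
$$
The Cauchy--Schwarz inequality and Carleson's embedding theorem bound the last integral by a
constant times $\|G\|_{H^2}(\sum_l\|u_l\|^2)^{1/2}$. The assertion follows by duality.
\end{proof}

The next lemma is the heart of the proof of Theorem~\ref{th:kernel}. It passes from testing on
kernels to a norm estimate, and uses only the logarithmic convexity of the moments. Terms with
$\mu_k=\infty$ are omitted from all sums.

\begin{lemma}\label{le:key}
Let $\{\mu_k\}_{k\in\Z}$ be a logarithmically convex sequence in $[\frac14,\infty]$ such that
$\mu_0=1$ and $\mu_k\to\infty$ as $|k|\to\infty$. Write
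$\{k:\mu_k\le e^4\}=\{-L_-,\dots,L_+\}$ and $W=\{w:e^{-1/(L_-+1)}\le|w|<1\}$. Then
\begin{equation}\label{eq:sum}
\sum_k\frac{|w|^{2k}}{\mu_k}\lesssim\frac1{1-|w|},\quad w\in W.
\end{equation}
Further, let $T$ be a contraction on a Hilbert space, and let $x_k$ be vectors, given whenever
$\mu_k<\infty$, such that $x_{k+1}=Tx_k$ if both are given. Assume that
$X(w)=\sum_kw^kx_k/\mu_k$ converges absolutely and
$$
\|X(w)\|^2\le\kappa^2\sum_k\frac{|w|^{2k}}{\mu_k},\quad w\in W.
$$
Then, for all finitely supported sequences $\{c_k\}$,
$$
\Big\|\sum_{k\ge0}c_kx_k\Big\|^2\lesssim\kappa^2\sum_{k\ge0}|c_k|^2\mu_k^{\frac12}.
$$
\end{lemma}

\begin{proof}
By convexity, $\mu_k\ge e^{4|k|/(L_-+1)}$ for $k<-L_-$. Hence the terms with $k<-L_-$ in
\eqref{eq:sum} add up to at most a constant times $L_-+1\le(1-|w|)^{-1}$. The other terms add up
to at most $4|w|^{-2L_-}/(1-|w|^2)$. This proves \eqref{eq:sum}.

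We may assume that $\kappa=1$. We claim that
\begin{equation}\label{eq:block}
\|G(T)x_M\|\lesssim\|G\|_{H^2},\qquad0\le M\le L_+,\quad\deg G\le M.
\end{equation}
Put $\ell=L_-+M+1$ and $\rho=e^{-1/\ell}$. By \eqref{eq:sum},
$\|X(\rho\xi)\|\lesssim\sqrt\ell$ for $\xi\in\T$. If $\ell<7$, then the constant Fourier
coefficient of this function gives $\|x_0\|\lesssim1$, and \eqref{eq:block} follows since $M<7$.

Let $\ell\ge7$, $d=\lfloor\ell/7\rfloor$ and $k_0=-L_-$, so that $k_0+6d\le M$. Let $\eta_k$ be
equal to $1$ on $[k_0+2d,k_0+4d]$, equal to $0$ outside $[k_0+d,k_0+5d]$, and affine on the two
remaining intervals. The sequence $\mu_k\rho^{-k}$ is positive, convex and at most $e^5$ on
$[k_0,k_0+6d]$. Its increments on $[k_0+d,k_0+5d]$ are therefore at most $e^5/d$ in modulus.
Thus $v_k=\eta_k\mu_k\rho^{-k}$ has at most $\ell$ non-zero terms, $|v_k|\lesssim1$ and
$|v_k-v_{k-1}|\lesssim1/\ell$. For $v(\xi)=\sum_kv_k\xi^k$, the Cauchy--Schwarz inequality gives
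$$
\left(\int_\T|v|\,d\xi\right)^2\le\int_\T\frac{d\xi}{1+\ell^2|1-\xi|^2}
\cdot\sum_k\left(|v_k|^2+\ell^2|v_k-v_{k-1}|^2\right)\lesssim1.
$$
The function $Y(\xi)=\sum_k\eta_k\xi^kx_k$ is the convolution of $v$ and $X(\rho\,\cdot)$.
Hence $\|Y(\xi)\|\lesssim\sqrt\ell$ on $\T$.

Suppose first that $\deg G\le d$. If $k_0+2d\le k\le k_0+3d$, then $G(T)x_k$ is the $k$th Fourier
coefficient of $G(\overline\xi)Y(\xi)$. Moreover,
$\|G(T)x_M\|=\|T^{M-k}G(T)x_k\|\le\|G(T)x_k\|$. Bessel's inequality now yields
$$
(d+1)\|G(T)x_M\|^2\le\int_\T|G(\overline\xi)|^2\|Y(\xi)\|^2\,d\xi\lesssim\ell\|G\|_{H^2}^2.
$$
A polynomial of degree at most $M<14d$ splits into at most $14$ polynomials of degree at most $d$,
each multiplied by a monomial. Since $T$ is a contraction, \eqref{eq:block} follows.

Put $L=L_++1$ and $T_0=e^{-1/L}T$. We check the hypothesis of Lemma~\ref{le:bonsall}, up to an
absolute constant, for $T_0$ and $x_0$. For $M\le L_+$ it follows from \eqref{eq:block}. If
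$M>L_+$ and $\deg G\le M$, write $G(w)=\sum_iw^{iL}G_i(w)$ with $\deg G_i\le L_+$. There are at
most $M/L+1$ terms, and \eqref{eq:block} gives
$$
\|T_0^MG(T_0)x_0\|\le e^{-\frac ML}\sum_i\|G_i(T_0)x_{L_+}\|
\lesssim e^{-\frac ML}\left(\frac ML+1\right)^{\frac12}\|G\|_{H^2}\lesssim\|G\|_{H^2}.
$$
Lemma~\ref{le:bonsall} therefore implies
$$
\Big\|\sum_{k\ge0}c_kx_k\Big\|^2=\Big\|\sum_{k\ge0}c_ke^{\frac kL}T_0^kx_0\Big\|^2
\lesssim\sum_{k\ge0}|c_k|^2e^{\frac{2k}L}.
$$
Finally, $e^{4k/L}\le\mu_k$ for $k\ge L$ by convexity, and $e^{4k/L}\le4e^4\mu_k$ for
$0\le k<L$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
The lower estimates hold because $b_z$ is a unit vector that tends weakly to zero as
$|z|\to1^-$. For the upper estimates, assume that $\sup_z\|H_f(b_z)\|<\infty$. Let
$g=\sum_ng_n\z^n$ be a polynomial. Fix $j$, and write $g=g^++g^-$, where $g^+$ contains the terms
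with $n\ge N_j$. Note that $g^-=0$ if $j=0$.

To treat $g^+$, put $N=N_j$ and
$$
\mu_k=\frac{m_{N+k}}{m_Ns_j^{2k}}=\int_0^1\left(\frac r{s_j}\right)^{2k}d\nu_N(r),\qquad
x_k=\frac{Q_j(f\z^{N+k})}{s_j^k\sqrt{m_N}},\qquad k\ge-N,
$$
and $\mu_k=\infty$ for $k<-N$. Since $F_N(s_j)=\frac34$, we have $\mu_k\ge\frac14$ for all $k$.
Also $\mu_k\to\infty$ as $k\to\infty$. Define $Ty=Q_j(\z y)/s_j$ for $y\in\K_j$. This is a
contraction, and $Tx_k=x_{k+1}$ because $\z\mathcal L_j\subset\mathcal L_j$. With
$\overline z=s_jw$,
\begin{equation}\label{eq:identification}
X(w)=\sqrt{m_N}\,\overline z^{-N}Q_j(fB_z),\qquad
\sum_k\frac{|w|^{2k}}{\mu_k}=m_N|z|^{-2N}\|B_z\|^2.
\end{equation}
Let $L_j$ be the number $L_-$ that belongs to this sequence $\{\mu_k\}$, and put
$$
\varrho_j=\min\{r_j,\,s_je^{-1/(L_j+1)}\},\qquad
\kappa_j=\sup_{\varrho_j\le|z|<1}\|H_f(b_z)\|.
$$
By \eqref{eq:trivial} and \eqref{eq:identification}, Lemma~\ref{le:key} applies with
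$\kappa=\kappa_j$. Taking $c_k=g_{N+k}s_j^k$, we obtain
\begin{equation}\label{eq:plus}
\|Q_j(fg^+)\|^2\lesssim\kappa_j^2\sum_{n\ge N_j}|g_n|^2m_n
\left(\frac{m_{N_j}s_j^{2(n-N_j)}}{m_n}\right)^{\frac12}.
\end{equation}

To treat $g^-$ for $j\ge1$, we reverse the order of the frequencies. Put $N=N_j-1$ and
$$
\mu_k=\frac{m_{N-k}r_j^{2k}}{m_N}=\int_0^1\left(\frac{r_j}r\right)^{2k}d\nu_N(r),\qquad
x_k=\frac{r_j^kQ_j(f\z^{N-k})}{\sqrt{m_N}},\qquad k\le N,
$$
and $\mu_k=\infty$ for $k>N$. Again $\mu_k\ge\frac14$, since $F_N(r_j)=\frac14$, and
$\mu_k\to\infty$ as $k\to-\infty$. The contraction is now $Ty=r_jQ_j(y/\z)$, and
\eqref{eq:identification} holds with $\overline z=r_j/w$. If $w\in W$, then
$\sum_n|z|^{2n}/m_n<\infty$ by \eqref{eq:sum}. As $m_n\le m_0$, this forces $|z|<1$, and clearly
$|z|\ge r_j$. Hence Lemma~\ref{le:key} gives
\begin{equation}\label{eq:minus}
\|Q_j(fg^-)\|^2\lesssim\kappa_j^2\sum_{n<N_j}|g_n|^2m_n
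\left(\frac{m_{N_j-1}r_j^{2(n-N_j+1)}}{m_n}\right)^{\frac12}.
\end{equation}

Combining \eqref{eq:plus} and \eqref{eq:minus} with Lemma~\ref{le:blocks}(iii), we arrive at
$$
\|Q_j(fg)\|^2\lesssim\kappa_j^2\sum_{i=0}^\infty\theta^{\frac{|i-j|}2}\sum_{n\in I_i}|g_n|^2m_n.
$$
We sum this over $j\ge j_0$ and apply Proposition~\ref{pr:local}. The result is
\begin{equation}\label{eq:final}
\|H_f(g)\|^2\lesssim\sum_{j<j_0}\|Q_j(fg)\|^2+\sup_{j\ge j_0}\kappa_j^2\,\|g\|^2,
\quad j_0\ge0.
\end{equation}
The choice $j_0=0$ gives the norm estimate for polynomials. It extends to $g\in H^\infty$ by
dilation and dominated convergence.

For the essential norm, suppose that $g$ is divisible by $\z^{n_0}$. Then
$|g(\z)|^2\le\|g\|^2\sum_{n\ge n_0}s_{j_0}^{2n}/m_n$ for $|\z|\le s_{j_0}$. So the first sum in
\eqref{eq:final} is $o(1)\|g\|^2$ as $n_0\to\infty$. These polynomials span a subspace of finite
codimension, whence $\|H_f\|_e\lesssim\sup_{j\ge j_0}\kappa_j$ for every $j_0$. It remains to see
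that $\varrho_j\to1$. For fixed $d\in\N$, the first of the two sequences above satisfies
$\mu_{-d}\le m_{N_j-d}/m_{N_j}$, and the right-hand side tends to $1$ as $j\to\infty$. Thus
$L_j\to\infty$, and the proof is complete.
\end{proof}

The norm estimate used the boundedness of the domain only to place the points $z$ in it. The same
proof therefore applies to every radial weight on $\C$ with finite moments and unbounded support,
provided that the products of $f$ with the polynomials and with the kernels belong to $L^2_\om$.

\section{Proof of Theorem~\ref{th:main}}\label{s:main}

We need two auxiliary results, both for a fixed point $z$ with $e^{-1/4}\le|z|<1$. The sequence
$a_n=|z|^{2n}/m_n$, $n\ge0$, is logarithmically concave and tends to zero. Let $A=a_{n_*}$ be its
maximum, and let $\ell$ be the number of elements of the interval $J=\{n:a_n\ge A/e\}$. Since
$a_{n+1}\ge|z|^2a_n$, we have $\ell\ge3$, and $\ell\to\infty$ as $|z|\to1^-$. Concavity implies
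\begin{equation}\label{eq:decay}
a_n\le Ae^{1-\frac{|n-n_*|}\ell},\quad n\ge0,\qquad\text{and hence}\qquad
\|B_z\|^2=\sum_{n=0}^\infty a_n\asymp A\ell.
\end{equation}
We write $\varphi(\z)=\z/z-1$. The first lemma estimates the cost of dividing by $\varphi$.

\begin{lemma}\label{le:division}
If $g$ is a polynomial with $g(z)=0$, then $\|g/\varphi\|\lesssim\ell\|g\|$.
\end{lemma}

\begin{proof}
Write $g=\sum_kg_k(\z/z)^k$ and $g/\varphi=\sum_nd_n(\z/z)^n$. Then
$\|g\|^2=\sum_k|g_k|^2/a_k$, $\|g/\varphi\|^2=\sum_n|d_n|^2/a_n$ and
$$
d_n=\sum_{k>n}g_k=-\sum_{k\le n}g_k.
$$
Use the first expression if $n\ge n_*$ and the second if $n<n_*$. For the indices $k$ that occur,
concavity and \eqref{eq:decay} give $a_k/a_n\le a_{n_*+k-n}/A\le e^{1-|k-n|/\ell}$. Therefore
$$
\frac{|d_n|}{\sqrt{a_n}}\lesssim\sum_ke^{-\frac{|k-n|}{2\ell}}\frac{|g_k|}{\sqrt{a_k}},
$$
and Young's inequality finishes the proof.
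\end{proof}

To compensate for the factor $\ell$, we would like to have
$\|\varphi B_z\|\lesssim\|B_z\|/\ell$. This is already false for the Szeg\H{o} kernel. However,
the Poisson kernel reproduces as well and does satisfy the estimate. The second lemma provides such
a substitute for every radial weight. By the Fourier modes of a function $\phi$ on $\D$ we mean the
terms of its expansion $\phi(r\xi)=\sum_{n\in\Z}\phi_n(r)\xi^n$.

\begin{lemma}\label{le:representing}
There exists $h\in L^2_\om$ such that $P_\om h=B_z$ and
$$
\|h\|+\ell\|\overline\varphi h\|\lesssim\|B_z\|.
$$
Moreover, each Fourier mode of $h$ and of $\ell\,\overline\varphi h$ has norm
$\lesssim\|B_z\|/\sqrt\ell$.
\end{lemma}

\begin{proof}
Put $\rho=|z|$. For a function $\gamma$ on $(0,1)$ and $n\in\Z$, write
$$
\|\gamma\|_n^2=\int_0^1|\gamma(r)|^2\left(\frac\rho r\right)^{2n}d\lambda_0(r).
$$
We shall take $\overline{h(\z)}=\sum_{n\in\Z}(z/\z)^n\gamma_n(|\z|)$. The terms are orthogonal,
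and $\varphi\overline h=\sum_n(z/\z)^n(\gamma_{n+1}-\gamma_n)$. Hence
\begin{equation}\label{eq:hnorms}
\|h\|^2=\sum_n\|\gamma_n\|_n^2,\qquad
\|\overline\varphi h\|^2=\sum_n\|\gamma_{n+1}-\gamma_n\|_n^2.
\end{equation}
If $\int_0^1\gamma_n\,d\lambda_0=1$ for all $n\ge0$, then $\langle\z^n,h\rangle=z^n$ for
$n\ge0$, that is, $P_\om h=B_z$.

Given an integer $t\ge0$ and a set $E$ with $\nu_t(E)\ge\frac12$, the function
$\gamma(r)=r^{2t}\chi_E(r)/\lambda_t(E)$ satisfies
\begin{equation}\label{eq:gamma}
\int_0^1\gamma\,d\lambda_0=1,\qquad
\|\gamma\|_n^2\le2A\sup_{r\in E}\left(\frac\rho r\right)^{2(n-t)},\quad n\in\Z.
\end{equation}
We choose three such functions by applying Chebyshev's inequality to the identity
$$
\int_0^1\left(\frac r\rho\right)^{2d}d\nu_t(r)=\frac{a_t}{a_{t+d}},\quad t\ge0,\quad t+d\ge0.
$$

First, let $d=\lfloor(\ell-1)/2\rfloor\ge\ell/4$, and choose $t_0$ with $t_0\pm d\in J$. The
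integrals of $(r/\rho)^{\pm2d}$ with respect to $\nu_{t_0}$ are at most $e$. So the set
$E_0=\{r:|\log(r/\rho)|\le8/\ell\}$ has $\nu_{t_0}$-measure at least $1-2e^{-3}$. By
\eqref{eq:gamma}, the corresponding function $\gamma^0$ satisfies
$$
\|\gamma^0\|_n^2\lesssim A,\quad|n-n_*|\le5\ell.
$$

Next, let $t_\pm=n_*\pm4\ell$. By \eqref{eq:decay}, the integral of $(\rho/r)^{8\ell}$ with
respect to $\nu_{t_+}$ is at most $e^{-3}$. So $E_+=\{r:r\ge\rho e^{1/(4\ell)}\}$ has
$\nu_{t_+}$-measure at least $1-e^{-1}$, and we obtain a function $\gamma^+$. If $t_-\ge0$, we
obtain $\gamma^-$ in the same way from $t_-$ and $E_-=\{r:r\le\rho e^{-1/(4\ell)}\}$. If $t_-<0$,
we put $\gamma^-=0$. In all cases
$$
\|\gamma^\pm\|_n^2\le2Ae^{-\frac{|n-t_\pm|}{2\ell}},\quad\pm(n-t_\pm)\ge0.
$$

Now let $\gamma_n=\gamma^0$ for $t_-\le n\le t_+$, let $\gamma_n=\gamma^\pm$ for
$\pm(n-t_\pm)\ge\ell$, and interpolate affinely in $n$ on the two remaining intervals. Then
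$\int_0^1\gamma_n\,d\lambda_0=1$ for all $n\ge0$, and
$\|\gamma_n\|_n^2\lesssim Ae^{-|n-n_*|/(2\ell)}$ for all $n\in\Z$. The difference
$\gamma_{n+1}-\gamma_n$ vanishes except for $2\ell$ values of $n$, for which
$\|\gamma_{n+1}-\gamma_n\|_n^2\lesssim A/\ell^2$. All the assertions follow from
\eqref{eq:hnorms} and \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $H_f(b_z)=(I-P_\om)((f-\widetilde f(z))b_z)$, we have $\|H_f(b_z)\|\le\MO(f)(z)$. Also
$\MO(\overline f)=\MO(f)$. Theorem~\ref{th:kernel} therefore gives the implication
(ii)$\Rightarrow$(i) and the left-hand inequalities.

Conversely, assume (i). Decomposing $fb_z$ orthogonally, we find that
\begin{equation}\label{eq:MO}
\MO(f)(z)^2=\|H_f(b_z)\|^2+\sup_g|\langle fb_z,g\rangle|^2,
\end{equation}
where $g$ runs over the polynomials with $g(z)=0$ and $\|g\|\le1$.

Let $|z|\ge e^{-1/4}$, and let $h$ be as in Lemma~\ref{le:representing}. For every polynomial $p$
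we have $\langle p,\overline\varphi h\rangle=\varphi(z)p(z)=0$. Thus $\overline\varphi h$ is
orthogonal to $A^2_\om$, and
\begin{align*}
\langle fB_z,g\rangle
&=\langle h,P_\om(\overline fg)\rangle
=\langle\overline\varphi h,\overline fg/\varphi\rangle-\langle h,H_{\overline f}(g)\rangle\\
&=\langle\overline\varphi h,H_{\overline f}(g/\varphi)\rangle
-\langle h,H_{\overline f}(g)\rangle.
\end{align*}
Put $u_z=h/\|B_z\|$ and $v_z=\ell\,\overline\varphi h/\|B_z\|$. By \eqref{eq:MO} and
Lemma~\ref{le:division},
\begin{equation}\label{eq:MObound}
\MO(f)(z)\lesssim\|H_f(b_z)\|+\|H_{\overline f}^*u_z\|+\|H_{\overline f}^*v_z\|,
\quad e^{-1/4}\le|z|<1.
\end{equation}
By Lemma~\ref{le:representing}, the norms of $u_z$ and $v_z$ are bounded by an absolute constant,
and each of their Fourier modes tends to zero as $|z|\to1^-$. Hence $u_z$ and $v_z$ tend weakly to
zero in $L^2_\om$. So \eqref{eq:MObound} yields the right-hand inequality for the essential norms,
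and it also shows that $\MO(f)(z)\lesssim\|H_f\|+\|H_{\overline f}\|$ for $|z|\ge e^{-1/4}$.

If $g(0)=0$, then $\overline g$ is orthogonal to $A^2_\om$. Since $b_0$ is constant, it follows
that $\langle fb_0,g\rangle=\langle\overline g,H_{\overline f}(b_0)\rangle$. Thus
$\MO(f)(0)\le\|H_f\|+\|H_{\overline f}\|$ by \eqref{eq:MO}. Finally, for $|z|<e^{-1/4}$,
$$
\MO(f)(z)\le\|(f-\widetilde f(0))b_z\|\le\sqrt{m_0}\,\|b_z\|_{H^\infty}\MO(f)(0)
\le C(\om)\MO(f)(0).
$$
This proves (ii) and the remaining inequality.
\end{proof}

\section{Proof of Theorem~\ref{th:projection}}\label{s:projection}

We first recall some facts on upper doubling weights from \cite[Lemma~2.1]{Pel}. A radial weight
belongs to $\DD$ if and only if $m_n\lesssim m_{2n}$ for $n\in\N$. In that case
$m_t\asymp\widehat\om(1-1/t)$ for $t\ge1$, and there is $\beta>0$ such that
$m_t\lesssim(t'/t)^\beta m_{t'}$ for $\frac14\le t\le t'$. Consequently
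$V(\delta)=\om(S(\xi,\delta))\asymp\delta m_{1/\delta}$ for $0<\delta\le4$, and
\begin{equation}\label{eq:V}
V(2\delta)\lesssim V(\delta),\qquad
\frac{V(\delta)}{V(\delta')}\lesssim\frac\delta{\delta'},\qquad0<\delta\le\delta'\le4.
\end{equation}

Write $B_z(\z)=B(\overline z\z)$. Sharp off-diagonal estimates of the following kind are obtained
in \cite{PRWW}; for related real-variable theory, see \cite{LW,DHWW}. We give a short proof of what
we need.

\begin{letterlemma}\label{le:kernel}
Let $\om\in\DD$ and $k\in\{0,1\}$. Then
$$
|B^{(k)}(x)|\lesssim\frac1{|1-x|^kV(|1-x|)},\quad x\in\D.
$$
Moreover, $\|B_z\|^2\asymp1/V(1-|z|)$ for $z\in\D$.
\end{letterlemma}

\begin{proof}
Differentiation under the integral sign shows that the $q$th derivative of $t\mapsto m_t$ is
$O(t^{-q}m_{t/2})=O(t^{-q}m_t)$ for $t\ge\frac12$. Hence the $q$th derivative of $1/m_t$ is
$O(t^{-q}/m_t)$. Choose a smooth function $\eta$ supported in $[\frac12,2]$ with
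$\sum_{i\ge0}\eta(2^{-i}t)=1$ for $t\ge1$, and put $\delta=|1-x|$. Multiplication of a power series
by $(1-x)^q$ replaces its coefficients by their $q$th differences. Therefore
$$
\left|\sum_{n\ge1}\eta(2^{-i}n)\frac{n^kx^n}{m_n}\right|
\lesssim\frac{2^{i(k+1)}}{m_{2^i}}\min\{1,(2^i\delta)^{-q}\}.
$$
Take $q>\beta+2$, use $1/m_{2^i}\lesssim\max\{1,(2^i\delta)^\beta\}/m_{1/\delta}$, and sum over
$i$. This gives the first assertion for $|x|\ge\frac12$, and for smaller $x$ it is trivial. The
upper bound for $\|B_z\|^2=B(|z|^2)$ is a special case. For the lower bound, keep only the terms
with $\frac12\le n(1-|z|)\le1$ if $|z|\ge\frac12$, and the constant term otherwise.
\end{proof}

With this estimate we can express the mean oscillation without the kernels.

\begin{proposition}\label{pr:squares}
Let $\om\in\DD$ and $f\in L^2_\om$. Then $\sup_{z\in\D}\MO(f)(z)\asymp\|f\|_*$. Moreover,
$$
\|P_\om f\|_*+\sup_{z\in\D}(1-|z|)|(P_\om f)'(z)|\lesssim\|f\|_*.
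$$
\end{proposition}

\begin{proof}
Fix $\xi\in\T$ and $0<\delta\le1$, and put $z=(1-\delta)\xi$. Let $S_l=S(\xi,2^l\delta)$ for
$l\ge0$, and $S_{-1}=\emptyset$. All sums below run over those $l$ for which
$S_l\setminus S_{l-1}$ is not empty. Let $c$ be the $\om$-mean of $f$ over $S_0$. By \eqref{eq:V},
the means over two consecutive sets $S_l$ differ by at most a constant times $\|f\|_*$. Hence
\begin{equation}\label{eq:growth}
\int_{S_l}|f-c|^2\om\,dA\lesssim(1+l)^2V(2^l\delta)\|f\|_*^2.
\end{equation}
On $S_l\setminus S_{l-1}$ we have $|1-\overline z\z|\asymp2^l\delta$. Lemma~\ref{le:kernel},
\eqref{eq:V} and \eqref{eq:growth} now give
$$
\MO(f)(z)^2\le\|(f-c)b_z\|^2\lesssim\|f\|_*^2\sum_l(1+l)^2\frac{V(\delta)}{V(2^l\delta)}
\lesssim\|f\|_*^2.
$$

For the converse, let $\z\in S(\xi,\varepsilon\delta)$. By Lemma~\ref{le:kernel},
$$
|B_z(\z)-B(1-\delta)|\le\varepsilon\delta B'(1-\delta)\lesssim\frac\varepsilon{V(\delta)},
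\qquad B(1-\delta)\ge\|B_z\|^2\gtrsim\frac1{V(\delta)}.
$$
So there is a fixed $\varepsilon=\varepsilon(\om)>0$ such that
$|b_z|^2\gtrsim1/V(\varepsilon\delta)$ on $S(\xi,\varepsilon\delta)$. The mean oscillation of $f$
over this set is then at most a constant times $\MO(f)(z)$. The sets of radius larger than
$\varepsilon$ are controlled by $\MO(f)(0)$. This proves the first assertion.

Since $P_\om$ fixes the constants, Lemma~\ref{le:kernel} and \eqref{eq:growth} yield
\begin{equation}\label{eq:derivative}
|(P_\om f)'(z)|\le\int_\D|f(\z)-c|\,|B'(\overline\z z)|\,\om(\z)\,dA(\z)
\lesssim\|f\|_*\sum_l\frac{1+l}{2^l\delta}\lesssim\frac{\|f\|_*}\delta.
\end{equation}
Finally, write $f-c=f_1+f_2$, where $f_1=(f-c)\chi_{S_2}$. Then
$\|P_\om f_1\|^2\le\|f_1\|^2\lesssim V(\delta)\|f\|_*^2$. If $w\in S_0$ and
$\z\in S_l\setminus S_{l-1}$ with $l\ge3$, then $|1-\overline\z w|\asymp2^l\delta$. The computation
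in \eqref{eq:derivative} thus gives $|(P_\om f_2)'|\lesssim\|f\|_*/\delta$ on the convex set $S_0$,
whose diameter is at most $2\delta$. So the mean oscillation of $P_\om f$ over $S_0$ is at most a
constant times $\|f\|_*$. For sets of radius larger than $1$ it suffices to use the boundedness of
$P_\om$ on $L^2_\om$.
\end{proof}

We shall use two further known results. By \cite[Theorems~1--3]{PR21}, the operator
$P_\om:L^\infty\to\B$ is bounded if and only if $\om\in\DD$, and it is bounded and onto if and only
if $\om\in\DDD$. By the factorization theorem of Korhonen and R\"atty\"a \cite{KR}, if $\om\in\DD$,
then each $g\in A^1_\om$ is a product $g_1g_2$ of functions in $A^2_\om$ with
$\|g_1\|\|g_2\|\lesssim\|g\|_{A^1_\om}$.

\begin{proof}[Proof of Theorem~\ref{th:projection}]
The functions $f$ and $P_\om f$ have the same mean over $\D$. Hence Proposition~\ref{pr:squares}
shows that (iii) implies (i) and (ii). Since $L^\infty$ embeds continuously into $\BMO_\om$, (ii)
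implies (iii) by the first result just quoted.

Assume (i). For $n\in\N$, the projection of the unimodular function $(\z/|\z|)^{2n}$ is
$\frac{m_n}{m_{2n}}\z^{2n}$. By Theorem~\ref{th:main}, the Hankel operators induced by the
conjugates of these monomials are uniformly bounded. Since
$H_{\overline\z^{2n}}(\z^{2n})=|\z|^{4n}-m_{2n}/m_0$, we deduce that
$$
\frac{m_n^2}{m_{2n}^2}\left(m_{4n}-\frac{m_{2n}^2}{m_0}\right)\le Cm_{2n},\quad n\in\N.
$$
As $m_n^2\le m_0m_{2n}$, this gives $m_n^2m_{4n}\le(C+1)m_{2n}^3$. In terms of
$$
\Lambda(n)=\log\frac{m_n}{m_{2n}}-\log(C+1),
$$
the last inequality reads $2\Lambda(n)\le\Lambda(2n)$. But $\Lambda(n)=o(n)$, because
$m_n^{1/n}\to1$. Therefore $\Lambda(n)\le\lim_{k\to\infty}2^{-k}\Lambda(2^kn)=0$ for all $n$, and
$\om\in\DD$.

It remains to identify the range when $\om\in\DD$. By (i), it is the set of analytic functions in
$\BMO_\om$, and it contains $P_\om(L^\infty)$. Conversely, let $f\in\BMO_\om$ and
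$g_1,g_2\in H^\infty$. The conjugate of $g_2-g_2(0)$ is orthogonal to $A^2_\om$, so
Theorem~\ref{th:main} gives
$$
|\langle g_1g_2,f\rangle|
\le\left|\left\langle H_{\overline f}(g_1),\overline{g_2-g_2(0)}\right\rangle\right|
+|g_2(0)|\,|\langle g_1,f\rangle|\lesssim\|f\|_{\BMO_\om}\|g_1\|\|g_2\|.
$$
Now factor a polynomial $g$ as in \cite{KR}, apply this estimate to the dilations of the factors,
and pass to the limit. We obtain $|\langle g,f\rangle|\lesssim\|f\|_{\BMO_\om}\|g\|_{A^1_\om}$. By
the Hahn--Banach theorem there is $u\in L^\infty$ with $\langle g,u\rangle=\langle g,f\rangle$ for
all polynomials $g$, that is, $P_\om u=P_\om f$. Thus the range is $P_\om(L^\infty)$. By
\cite{PR21}, it equals $\B$ if and only if $\om\in\DDD$.
\end{proof}

We close by comparing $\BMO_\om$ with $\BMO(\Delta)_{\om,2}$ for $\om\in\DDD$. The latter space is
defined like $\|\cdot\|_*$, but with hyperbolic discs of a large fixed radius in place of the sets
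$S(\xi,\delta)$. Each such disc lies in a set $S(\xi,\delta)$ of comparable $\om$-measure, so
$\BMO_\om\subset\BMO(\Delta)_{\om,2}$. Conversely, by \cite[Theorem~11]{PPR}, a function in
$\BMO(\Delta)_{\om,2}$ is a sum $f_1+f_2$, where the means of $|f_1|^2$ over these discs are bounded
and $f_2$ has uniformly bounded oscillation on them. Covering $S(\xi,\delta)$ by such discs with
bounded overlap gives $\|f_1\|_*<\infty$. On $S(\xi,\delta)$, the function $f_2$ differs from a
constant by $O(1+\log\frac\delta{1-|\z|})$. The square of this majorant has uniformly bounded means,
because $\widehat\om(t)\lesssim(\frac{1-t}{1-r})^\alpha\widehat\om(r)$ for $r\le t$ and some
$\alpha>0$. Hence $\|f_2\|_*<\infty$, and the two spaces coincide.

\end{document}
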